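# Correlated noise, record-breaking events and the limits of log-Poisson statistics in aging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Record dynamics attributes the intermittent events ('quakes') of an aging system to record-breaking noise fluctuations. Its central prediction, a Poisson process in logarithmic time, is derived for independent noise values. We obtain the long-time quake statistics for a class of correlated Gaussian noises which extends from white noise to $1/f$ noise and beyond. A single index $\kappa\ge0$ decides the outcome, with mean square noise increments growing roughly as $(\log t)^\kappa$. The log-Poisson law holds if and only if $\kappa=0$. Otherwise the quakes are Poisson with respect to a random clock, the logarithm of a Gaussian multiplicative chaos. Their logarithmic rate is $\alpha=1+\min(\kappa,1)$, and their variance-to-mean ratio tends to $3-2/\alpha$. The entire limiting process stops changing at the $1/f$ point $\kappa=1$.

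## 1. INTRODUCTION

The idea that noise records set the pace of glassy relaxation goes back to the early nineties [1]. If each new attractor is only marginally more stable than its predecessor, it takes a record fluctuation to dislodge the system. In Sibani's formulation [2], the probability of $j$ quakes between ages $t_w$ and $t_w+t$ is then

$$P_j=\frac{(\alpha\ell)^j}{j!}e^{-\alpha\ell},\qquad \ell=\log(1+t/t_w).\tag{1}$$

One noise source gives $\alpha=1$, and larger values are ascribed to regions evolving in parallel.

Equation (1) requires that correlations in the noise be neglected, an assumption retained in later accounts [3]. Yet a broad distribution of barriers naturally generates noise with a spectrum close to $1/f$ [4]. Such noise is correlated on every time scale, however far apart the quakes are. How much memory can Eq. (1) tolerate, and what takes its place when it fails?

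Below we answer both questions for Gaussian noise with a concave, logarithmically varying variogram. As in Ref. [2], the triggering of quakes by records is a modelling assumption. The statements about the records are proved.

## 2. BACKGROUND

Records of correlated sequences are understood in two opposite regimes. For stationary Gaussian sequences with suitably decaying correlations, maxima behave as for independent values [5]. For weakly dependent heavy-tailed sequences, clusters of records obey a log-Poisson law [6]. By contrast, random walks and their scale-invariant relatives produce a number of records growing as a power of time [7].

In the intermediate regime, attention has centred on the highest values of the signal. Logarithmically correlated fields display a freezing transition [8], and their extremes are governed by critical multiplicative chaos [9]. For branching Brownian motion and the planar free field with scale-dependent variance, subcritical analogues appear in the weakly correlated case [10]. The critical form persists for branching Brownian motion with decreasing variance [11]. These works are the closest to ours, and they suggest the form of Eq. (20) below. To our knowledge, the law of the record times across this regime has not been obtained.

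To fix the setting, let $X_i$ be a centred Gaussian sequence with stationary increments, and put

$$V(j)=\tfrac12\langle(X_{i+j}-X_i)^2\rangle,\qquad \Delta(j)=V(j)-V(j-1).$$

We assume that the variogram $V$ is concave on $j\ge0$, that $V(1)>0$, and that

$$\lim_{j\to\infty}\frac{j\,\Delta(j)\log j}{V(j)}=\kappa\in[0,\infty).\tag{2}$$

White noise has $\kappa=0$. So do stationary noises with covariance $(1+j)^{-a}$ or $[\log(e+j)]^{-a}$, for any $a>0$. The $1/f$ noise with $V(j)=\log(1+j)$ has $\kappa=1$. Throughout,

$$\gamma=\sqrt{2\min(\kappa,1)}.$$

The clock is built from the continuous centred Gaussian field $Y_s(\tau)$, $s\ge0$, which has independent increments in $s$ and covariance

$$\langle Y_s(0)Y_s(\tau)\rangle=\int_0^s(1-|\tau|e^{s'})_+\,ds'.$$

Let $Y^*$ be an independent centred Gaussian process with covariance $(1-|\tau|)_+$. On $[0,1]$ define

$$M^0=\lim_{s\to\infty}\begin{cases}e^{\gamma Y_s-\gamma^2s/2}\,d\tau,&\gamma<\sqrt2,\\ (\sqrt2s-Y_s)\,e^{\sqrt2Y_s-s}\,d\tau,&\gamma=\sqrt2,\end{cases}\qquad M=e^{\gamma Y^*-\gamma^2/2}M^0.\tag{3}$$

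This is the exactly scale-invariant *Gaussian multiplicative chaos*. We use the following published facts [12–15], of which Ref. [15] treats this particular kernel at criticality.

The weak limits in Eq. (3) exist almost surely, have no atoms, and give positive mass to every interval. The total mass has finite moments of small positive and negative order. Almost surely, $\int_0^1e^{\sqrt2Y_s-s}d\tau\to0$. With $G$ an independent standard normal variable,

$$M(e^{-\ell}\,\cdot\,)\overset{\rm law}{=}e^{\gamma\sqrt\ell\,G-(1+\gamma^2/2)\ell}\,M(\cdot).\tag{4}$$

We also use Acosta's theorem [16]: the maximum of $Y_s$ on a fixed interval, minus $\sqrt2s-\frac{3}{2\sqrt2}\log s$, is tight as $s\to\infty$.

## 3. Record-breaking fluctuations and memory in the noise

How do the slow components of the noise affect the chance of an extreme fluctuation? They shift the threshold which the fast components must cross. We show that two properties control the response to this shift: the crossing probability decays *i)* no faster than a certain exponential, and *ii)* nearly that fast. The separation into slow and fast parts follows a strategy familiar from the free field [17].

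Write $L=\log n$, $\sigma(j)^2=j\Delta(j)$ and $\sigma=\sigma(n)$, with integer parts understood. For $\kappa>0$, summing Eq. (2) gives

$$V(n)\sim\frac{L\sigma^2}{\kappa},\qquad \frac{V(n^\theta)}{V(n)}\to\theta^\kappa,\qquad \frac{\sigma(n^\theta)}{\sigma}\to\theta^{(\kappa-1)/2}.\tag{5}$$

The first limit is uniform on $[0,1]$ and the second on compact subsets of $(0,1]$. For $\kappa=0$, we have $V(n^\theta)\sim V(n)$ for each $\theta>0$.

To separate the scales we use a discrete form of the cone construction of Ref. [13]. Put $w(j)=\Delta(j)-\Delta(j+1)\ge0$. Attach to each finite interval $I$ of integers an independent centred Gaussian $\zeta_I$ of variance $w(|I|)$. Since $\Delta(j)\to0$, we have $\sum_jw(j)\min(j,d)=V(d)$. The increments of $X$, which determine its records, are therefore distributed as those of the formal sum $\sum_{I\ni i}\zeta_I$.

The fast part

$$X_i^\rho=\sum_{I\ni i,\ |I|\le\rho}\zeta_I$$

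is stationary and has dependence range $\rho$. For integer $\rho$, its covariance at lag $d\le\rho$ is

$$v_\rho(d)=\sum_{d<j\le\rho}[\Delta(j)-\Delta(\rho+1)]\le V(\rho)-V(d).\tag{6}$$

The longer intervals contribute at most $2d\Delta(\rho+1)$ to the variance of an increment over lag $d$. By comparison with Brownian motion, their contribution has mean oscillation $O(\sqrt{n\Delta(\rho+1)})$ over $n$ sites.

For $\kappa>0$ and fixed $k$, these bounds give tightness, and

$$\sigma^{-1}\big(X^n_{n\tau}-X_{n\tau}^{ne^{-k}}\big)\Rightarrow Y_k(\tau)\tag{7}$$

locally uniformly in $\tau$. Indeed, $n\Delta(an)/\sigma^2\to1/a$, so the covariance tends to $\int_{e^{-k}}^1(a-|\tau|)_+a^{-2}da$. The same holds along convergent sequences of $k$. Likewise, the increments due to intervals longer than $n$, divided by $\sigma$, converge to those of $Y^*$ on $[0,1]$.

From now on $N$ is a large integer, $K=\log N$ and $r=\lfloor n/N\rfloor$. The limit $n\to\infty$ is taken before $K\to\infty$. Constants $C$ depend on neither.

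### *i) The crossing probability does not decay too fast*

Let $\beta=\gamma/\sigma$. Let $\Psi(f)$ be the probability that $X_i^r>f_i$ somewhere in a given window of at most $2r$ sites. Then, for fixed $h\ge0$ and uniformly in the thresholds $f$,

$$\Psi(f+h/\beta)\ge e^{-h}\Psi(f)-o(1).\tag{8}$$

For $\kappa=0$ the same holds with $\beta=\sqrt{2L/V(n)}$, for windows of up to $n$ sites and any $r\le n$ with $\log r\sim L$. This is an anti-concentration bound of the kind studied in Ref. [18].

To prove it, let $H$ be the part of $X^r$ due to some range of interval lengths, and let $v$ be its variance. Split the crossing event according to the first site $i$ maximizing $X_i^r-f_i$. The Cameron–Martin shift generated by $hH_i/(\beta v)$ raises $X_i^r$ by $h/\beta$ and no other value by more, so it preserves the maximizer. Summing over $i$ gives

$$\Psi(f+h/\beta)\ge\Big\langle\exp\Big(-\frac{h\max H}{\beta v}-\frac{h^2}{2\beta^2v}\Big)\mathbf 1\{X^r\text{ crosses }f\}\Big\rangle .$$

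For $\kappa\le1$ take $H=X^r$. Then $\beta v\sim\sqrt{2Lv}$ and $\beta^2v\to\infty$. A union bound gives $\max H\le(1+o(1))\beta v$ with probability tending to one, and Eq. (8) follows.

For $\kappa>1$ take $H=X^r-X^{re^{-k}}$. Then $\beta v\sim\sqrt2k\sigma$ and $\beta^2v\to2k$. Apply Eq. (7) and Acosta's theorem, and let $k\to\infty$.

### *ii) The crossing probability does not decay too slowly*

Let $\kappa>0$, and define

$$F_\rho(x)=\mathbb P\big(\max_{1\le i\le\rho}X_i^\rho>x\big),\qquad m(\rho)=\inf\{x:F_\rho(x)\le\tfrac14\}.$$

For a constant $C_0$ chosen below, put

$$\gamma_K=\gamma-C_0/\sqrt K,\qquad \lambda=\gamma_K/\sigma,\qquad x_1=m(n)-\gamma_KK\sigma.$$

We claim that for large $K$, and then large $n$,

$$F_r(x_1+y')\le2\,\frac{y'}{y}\,e^{-\lambda(y'-y)}F_r(x_1+y),\qquad 0<y<y'.\tag{9}$$

The proof has three steps. It needs only lower bounds on the growth of $m$, and not its precise asymptotics.

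*Growth of the typical maximum.* Symmetry and a union bound give $0\le m(\rho)\le\sqrt{2V(\rho)\log4\rho}$.

For $b\ge2$, a window of length $b\rho$ contains $\lfloor b/2\rfloor$ windows of length $\rho$ on which $X^\rho$ is independent. The added field $X^{b\rho}-X^\rho$ is independent of $X^\rho$ and symmetric. Hence $F_{b\rho}\ge\frac12[1-(1-F_\rho)^{\lfloor b/2\rfloor}]$, which implies

$$F_\rho(m(b\rho))\le3/b.\tag{10}$$

The oscillation of $Y_k$ over a length $2e^{-k}$ has uniformly Gaussian tails. Combine a union bound with Acosta's theorem. For large $k$, with probability above $2/3$, each of $(0,\frac13)$ and $(\frac23,1)$ contains an interval of that length on which $Y_k>\sqrt2k-C\sqrt k$.

By Eq. (7), this transfers to $(X^\rho-X^{\rho e^{-k}})/\sigma(\rho)$. On at least one of the two selected windows, $X^{\rho e^{-k}}$ exceeds $m(\rho e^{-k})$ with conditional probability at least $7/16$. Since $\frac23\cdot\frac7{16}>\frac14$,

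$$m(\rho)-m(\rho e^{-k})\ge\sigma(\rho)(\sqrt2k-C\sqrt k)$$

for $K/2\le k\le K$ and large $\rho$. Adding such steps gives

$$m(n)-m(\rho)\ge\Big(\sqrt2-\frac C{\sqrt K}\Big)\int_{\log\rho}^L\sigma(e^s)\,ds,\qquad \rho_*(K)\le\rho\le ne^{-K/2},\tag{11}$$

where $\rho_*(K)$ does not depend on $n$.

For each $\delta>0$ we also have, uniformly in $\rho=n^\theta$ with $0\le\theta\le1-\delta$,

$$m(n)-m(\rho)\ge\frac\gamma\sigma[V(n)-V(\rho)]-o(L\sigma).\tag{12}$$

For $\kappa\ge1$ and $\theta\ge\theta_0>0$, this follows from Eqs. (5) and (11), since $K$ is arbitrary and $x^{(\kappa-1)/2}\ge x^{\kappa-1}$ on $(0,1]$. For $\theta<\theta_0$, use $m(n)\ge m(n)-m(n^{\theta_0})$ and the upper bound on $m(\rho)$, and let $\theta_0\to0$.

For $\kappa<1$, compare with the noise of variogram $V_0(d)=\log(1+d)$, which has just been covered. Uniformly in $d\le n$, we have $V(d)/V(n)\ge V_0(d)/V_0(n)-o(1)$. Add white noise of variance $o(1)$ to $X/\sqrt{V(n)}$ and apply the Sudakov–Fernique inequality. Gaussian concentration shows that $m(n)$ differs from the mean maximum by $O(\sqrt{V(n)})$. Thus $m(n)\ge(1-o(1))\sqrt{2LV(n)}$. Together with the upper bound on $m(\rho)$ and $\theta^{(1+\kappa)/2}\le\theta^\kappa$, this proves Eq. (12).

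*A linear bound on the past.* Fix $i$ and write $X^r_{i-d}=S_d+W_d$, where $S_d$ collects the intervals which also contain $i$. We show that $x_1\ge\lambda v_r(0)$ and that

$$\mathcal G=\{W_d\le x_1-\lambda v_r(d)\text{ for }1\le d<r\}\quad\text{has}\quad\mathbb P(\mathcal G)\ge\tfrac12.\tag{13}$$

Let $k=K,K+1,\ldots$, with $\rho_k=ne^{-k}\ge1$, and consider $d\le\rho_k$. By symmetry of the independent part containing $i$, and by Eq. (10), the contribution to $W_d$ of lengths up to $\rho_k$ exceeds $m(k^2\rho_k)$ for some such $d$ with probability at most $6/k^2$. The longer intervals contribute a Gaussian random walk in $d$, of total variance at most $\sigma(\rho_k)^2$. Therefore, outside an event of probability $\sum_k(6k^{-2}+e^{-k/2})<\frac12$,

$$W_d\le m(k^2\rho_k)+\sqrt k\,\sigma(\rho_k)\qquad\text{for all }k\text{ and }\rho_{k+1}<d\le\rho_k.$$

If $k\le L/K$, then $\sigma(\rho)/\sigma=1+O(1/K)$ on $[\rho_{k+1},n]$. Equations (11) and (6), with $\log k\le\sqrt k\le k/\sqrt K$, give

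$$m(n)-W_d\ge(\sqrt2-C/\sqrt K)\,k\sigma,\qquad m(n)-x_1+\lambda v_r(d)\le(\gamma_K+C/K)\,k\sigma .$$

Here $C$ is independent of $C_0$. The choice $C_0=2C$ gives the inequality in $\mathcal G$.

If $k>L/K$, then $V(k^2\rho_k)-V(d)=o(L\sigma^2)$ by Eq. (5). Also $\sqrt k\,\sigma(\rho_k)=o(L\sigma)$, because $\sup_{\rho\le n}\sigma(\rho)^2=o(V(n))$. Equations (12) and (6) now give

$$x_1-\lambda v_r(d)-W_d\ge\frac{\gamma-\gamma_K}\sigma[V(n)-V(d)]-o(L\sigma)>0.$$

Finally, Eq. (12) at $\rho=1$ gives $x_1\ge\lambda v_r(0)$.

*First passage.* Decomposing according to the first crossing, $F_r(x)=\sum_{i=1}^r\langle h_i(x,W)\rangle$, where

$$h_i(x,W)=\mathbb P(S_0>x,\ S_d\le x-W_d\text{ for }1\le d<i\mid W).$$

The sets of intervals defining the $S_d$ are nested. We may thus write $S_d=B(v_r(d))$, with $B$ a Brownian motion independent of $W$.

Let $x=x_1+y$. Since $x_1\ge\lambda v_r(0)$, the requirement $S_0>x$ forces $B(v)$ to meet the line $y+\lambda v$ at a first time $\eta\le v_r(0)$. On $\mathcal G$, all constraints before $\eta$ hold automatically. The conditional probability of the later ones does not depend on $y$, because $B(\eta)-x=\lambda\eta-x_1$. Hence $y$ enters only through the first-passage density

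$$y\,(2\pi\eta^3)^{-1/2}e^{-(y+\lambda\eta)^2/2\eta}.$$

Replacing $y$ by $y'>y$ multiplies this density by at most $(y'/y)e^{-\lambda(y'-y)}$.

Both $h_i$ and $\mathbf 1_{\mathcal G}$ are decreasing in the independent variables $\zeta_I$ with $I\not\ni i$. Harris's inequality and Eq. (13) therefore give $\langle h_i\rangle\le2\langle h_i\mathbf 1_{\mathcal G}\rangle$. Summing over $i$ proves Eq. (9).

## 4. Record dynamics as a Poisson process with a random clock

Correlated noise can produce several records in a burst much shorter than the age. We count a burst as one quake. Precisely, divide the observation window into cells of equal logarithmic length and count those containing a record. Let the age diverge at fixed $t/t_w$, and then refine the cells.

**Main result.** *Assume that $V$ is concave and satisfies Eq. (2). Given $M$, let $\Pi$ be a Poisson process on $(0,1]$ whose mean number of points in $(a,b]$ is*

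$$\log\frac{M[0,b]}{M[0,a]}.\tag{14}$$

*For any finite family of intervals $(a,b]$ with $0<a<b\le1$, the indicators that $X_1,X_2,\ldots$ has a record in $(na,nb]$ converge jointly in law to the indicators that $\Pi$ meets $(a,b]$.*

Since $M$ has no atoms, $\Pi$ has no multiple points. The number of quakes thus has the limiting distribution

$$P_j=\Big\langle\frac{\Lambda^j}{j!}e^{-\Lambda}\Big\rangle,\qquad \Lambda=\log\frac{M[0,1]}{M[0,e^{-\ell}]}.\tag{15}$$

For $\kappa=0$, $M$ is Lebesgue measure and Eq. (15) is Eq. (1) with $\alpha=1$. We prove this case first.

### *The case $\kappa=0$*

By Eq. (2), we can choose $r=o(n)$ with $\log r\sim L$ and $\beta^2n\Delta(r+1)\to0$. Divide the $n$ sites into $N$ nearly equal blocks. Remove a terminal piece of $r$ to $r+N$ sites from each, leaving equal cores. The maxima of $X^r$ on the cores are independent and identically distributed.

Each removed piece has a diverging number of independent translates inside its core. It therefore holds the block maximum with vanishing probability.

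By Eq. (8), two core maxima lie within $h/\beta$ of each other with probability at most $2h+o(1)$. The slow part oscillates by $o(1/\beta)$, so with probability tending to one it does not reorder them.

The ranking of the block maxima is thus asymptotically uniform. The blocks then contain records independently, the $l$'th with probability $1/l$, exactly as for a Poisson process of intensity $d\tau/\tau$. Letting $N\to\infty$ covers arbitrary endpoints.

### *The fast part for $\kappa>0$*

Return to $r=\lfloor n/N\rfloor$. For continuous $f$ on $[-1,1]$, consider the probability that $X_i^r>m(n)+\sigma f(i/r)$ for some $i/r$ in $(0,1]$, in $(-1,0]$, or in $(-1,1]$.

By monotonicity and Eq. (8), these three probabilities are asymptotically equicontinuous in $f$. Every sequence of $n$ therefore has a subsequence along which they converge for all $f$ and $K$. Call the limits $\Psi_K^+$, $\Psi_K^-$ and $\Psi_K^\pm$. Each is decreasing in $f$ and obeys

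$$\Psi_K(f+h)\ge e^{-\gamma h}\Psi_K(f),\qquad h\ge0.\tag{16}$$

Write a constant threshold as $x=-\gamma K+z\sqrt K$. Let $C_1=C_0+1$, and let $\varphi_K$ be the value of $e^{\gamma x}\Psi_K^+(x)$ at $z=C_1$. Equation (16), and Eq. (9) with $y=\sigma\sqrt K$, give for all three functionals

$$\varphi_K\mathbf 1\{z\ge C_1\}\le e^{\gamma x}\Psi_K(x)\le4\varphi_Ke^{C_1z_+}.\tag{17}$$

By Eq. (12), $m(n)/\sqrt{V(n)}\to\infty$, so the $n-Nr$ leftover sites can always be ignored. Moreover $\varphi_K>0$. Otherwise every block would have vanishing crossing probability, contradicting $F_n(m(n))=\frac14$.

### *Averaging over the slow part*

Let $u$ be bounded and continuous. Put $\tau_l=(l-1)/N$ and $f_l(y)=(u-Y_K)(\tau_l+y/N)$. Define $\nu_K=\varphi_Ke^{(1+\gamma^2/2)K}$, with an additional factor $K^{-1/2}$ if $\gamma=\sqrt2$.

For each of the three functionals, we show that there are numbers $a_K$, independent of $u$ and bounded away from $0$ and $\infty$, such that in probability

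$$\frac1{\nu_K}\sum_{l=1}^N\Psi_K(f_l)-a_K\int e^{-\gamma u}dM^0\to0,\qquad \frac1{\nu_K}\max_l\Psi_K(f_l)\to0.\tag{18}$$

The changes of measure and the truncation used here are standard tools for chaos measures and branching walks [14, 19].

*Change of measure.* Fix $A\ge1+\sup|u|$ and put $R_s=A+u+\gamma s-Y_s$. Define $Z_s=e^{\gamma(A-R_s)+\gamma^2s/2}$. In the critical case, multiply this by $R_s\mathbf 1\{\min_{s'\le s}R_{s'}>0\}$.

At each point $\tau_0$, $Z_s(\tau_0)$ is a martingale for the filtration $\mathcal F_s$ of $Y$. Let $Q$ be the law tilted by $Z_k(\tau_0)/Z_0(\tau_0)$. Under $Q$, up to time $k$, $R_s(\tau_0)$ is a Brownian motion. In the critical case it is instead the modulus of a three-dimensional Brownian motion, and then $\langle R_k^{-p}\rangle_Q\le C_p(1+k)^{-p/2}$ for $0<p<3$.

The local oscillation

$$O_k=\sup\{|Y_s(\tau)-Y_k(\tau_0)|:\ |\tau-\tau_0|\le e^{-k},\ k\le s\le k+1\}$$

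has uniformly Gaussian tails under $Q$. To see this, note that the increments after $k$ are untilted and have a scale-invariant law. At $s=k$, regression on the path $Y_\cdot(\tau_0)$ gives

$$Y_k(\tau)-Y_k(\tau_0)=-|\tau-\tau_0|e^k\int_0^ke^{s-k}\,dY_s(\tau_0)+\text{remainder}.$$

The remainder is independent of that path, hence untilted, and has increment variance at most $2e^k|\tau-\tau'|$. After integration by parts, the integral is bounded in modulus by $\gamma+e^{-k}|R_k-R_0|+\int_0^ke^{s-k}|R_k-R_s|\,ds$. This has uniformly Gaussian tails as well.

In the critical case, let $\Omega_A$ be the event that $R_s(\tau)>0$ for all $s$ and all $\tau\in[0,1]$. We check that $\mathbb P(\Omega_A)\to1$ as $A\to\infty$, for which it suffices to take $u=0$. A first violation during $(k,k+1]$ requires $Z_k>0$ and $R_k\le O_k$ at one of at most $2e^k$ grid points. At each point this has probability

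$$A\,\big\langle Z_k^{-1}\mathbf 1\{R_k\le O_k\}\big\rangle_Q\le Ae^{-\sqrt2A-k}\big\langle R_k^{-5/2}O_k^{3/2}e^{\sqrt2O_k}\big\rangle_Q\le\frac{CAe^{-\sqrt2A-k}}{(1+k)^{5/4}},$$

by Hölder's inequality. Summation over points and over $k$ gives the claim.

In the subcritical case, let $\Omega_A$ be the whole space. In both cases, $\int_0^1Z_k\,d\tau\to\int e^{-\gamma u}dM^0$ on $\Omega_A$.

*Conditional means.* Set

$$\Theta_l=\frac{\Psi_K(f_l)}{\nu_K}\mathbf 1\{Z_K(\tau_l)>0\}=\frac{Z_K(\tau_l)}N\,\omega_l,$$

which defines $\omega_l$ where $Z_K(\tau_l)>0$. Let $Q$ now be tilted at $\tau_l$ up to time $K$. Equations (16) and (17) give

$$\chi\,e^{-\gamma O}\mathbf 1\{z\ge C_1\}\le\omega_l\le4\chi\,e^{\gamma O+C_1z_+}.$$

Here $z=(R_K-A)/\sqrt K$ and $O=O_K+2\sup|u|$. The factor $\chi$ equals $\sqrt K/R_K$ in the critical case and $1$ otherwise. Consequently $\omega_l$ is bounded in $L^2(Q)$, and its mean is bounded below. Define $a_K$ as this mean for $u=0$.

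For fixed $k$, uniformly in $l$,

$$\langle\omega_l\mid\mathcal F_k\rangle_Q-a_K\to0\quad\text{in }L^1(Q).\tag{19}$$

To prove this, fix $k'>k$ and replace $u-Y_{k'}$ on the window around $\tau_l$ by its value at $\tau_l$. The modified $\omega_l$ satisfies the same $L^2$ bound. By Eq. (16) and continuity, the replacement costs $o(1)$ in $L^1(Q)$ as $K\to\infty$.

The modified variable has conditional mean $g(R_{k'})$ given $\mathcal F_{k'}$, where $g=g_{k',K}$ depends on neither $u$ nor $l$. Up to $o(1)$, the two terms in Eq. (19) are then the averages of $g$ under two laws $\mu$ and $\mu'$ of $R_{k'}$. The first starts from $R_k$ at time $k$, and the second from $A$ at time $0$.

Their difference is at most $\big(\|\mu-\mu'\|\int g^2\,d(\mu+\mu')\big)^{1/2}$. The integral has bounded mean. The total variation norm tends to zero as $k'\to\infty$, both for Brownian motion and for its modulus. This proves Eq. (19).

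*Fluctuations.* Let $\Theta_l'$ be $\Theta_l$ restricted to the event

$$\omega_l\le b,\qquad Z_s(\tau_l)\le b\,e^s(1+s)^{-2}\ \text{ for all }s\le K.$$

Its $Q$-probability tends to one as $b\to\infty$, uniformly in $K$ and $l$. In the subcritical case this follows from $\gamma^2/2<1$. In the critical case it follows because eventually $R_s\ge s^{1/3}$. Hence $\sum_l\langle\Theta_l-\Theta_l'\rangle\le\epsilon(b)$, where $\epsilon(b)\to0$. Since $\Theta_l'\le b^2(1+K)^{-2}$, the second part of Eq. (18) follows.

Given $\mathcal F_k$, the variables $\Theta_l'$ and $\Theta_{l'}'$ are independent if $|\tau_l-\tau_{l'}|>3e^{-k}$. For a closer pair, write $|\tau_l-\tau_{l'}|=e^{-s}$, with $s=K$ if $l=l'$. At distinct points the two martingales evolve independently after $s$. Therefore

$$\langle\Theta_l'\Theta_{l'}'\rangle\le\frac{b^2}{N^2}\Big\langle Z_s(\tau_l)Z_s(\tau_{l'})\,\mathbf 1\Big\{Z_s(\tau_{l'})\le\frac{be^s}{(1+s)^2}\Big\}\Big\rangle\le\frac{Cb^3e^s}{N^2(1+s)^2}.$$

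The sum over close pairs is at most $Cb^3/k$. Combining this conditional variance bound with Eq. (19),

$$\limsup_{K\to\infty}\Big\langle\Big|\sum_l\Theta_l-\frac{a_K}N\sum_lZ_k(\tau_l)\Big|\Big\rangle\le2\epsilon(b)+C\sqrt{b^3/k}.$$

The last sum is a Riemann sum. Letting $k\to\infty$ and then $b\to\infty$ gives Eq. (18) on $\Omega_A$.

Taking $u=0$ shows that the sequences $a_K$ belonging to two large values of $A$ differ by $o(1)$. We may thus fix one sequence and let $A\to\infty$, which completes the proof of Eq. (18).

### *From block maxima to records*

Let $E_l$ be the event that $X_i^n>m(n)+\sigma u(i/n)$ for some $i\in((l-1)r,lr]$. Condition on $X^n-X^r$. Events belonging to nonadjacent groups of blocks are then independent. By Eq. (7), the conditional probabilities of $E_l$ and $E_l\setminus E_{l-1}$ converge jointly in law to

$$p_l=\Psi_K^+(f_l),\qquad q_l=\Psi_K^\pm(f_l)-\Psi_K^-(f_l).$$

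Using only the even or only the odd blocks bounds the conditional probability of no crossing by $\exp(-\frac12\sum p_l)$. For $u=0$ the unconditional probability is $3/4$. Equation (18) therefore forces $\nu_K$ to stay bounded. In particular, $\sum p_l^2\to0$ in probability.

We next use the Chen–Stein bound [20]. Suppose each of the indicators $J_l$ is independent of all those outside its neighbourhood. Then $\mathbb P(\sum J_l=0)$ differs from $\exp(-\sum\langle J_l\rangle)$ by at most the sum, over neighbouring pairs, of $\langle J_l\rangle\langle J_{l'}\rangle+\mathbf 1_{l\ne l'}\langle J_lJ_{l'}\rangle$.

Apply this conditionally to $E_1,E_2\setminus E_1,E_3\setminus E_2,\ldots$, with neighbourhoods $|l-l'|\le2$. Adjacent events exclude each other, and those two apart have joint probability at most $p_lp_{l+2}$. The probability of no crossing is thus $\exp(-\sum q_l)+O(p_1+\sum p_l^2)$.

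By Eq. (18), $\sum q_l$ is asymptotically a bounded, deterministic multiple of $\int e^{-\gamma u}dM^0$. The multiple does not depend on $u$. Taking a limit point $a\ge0$ of it as $K\to\infty$, we find

$$\mathbb P\big(X_i^n\le m(n)+\sigma u(i/n),\ 1\le i\le n\big)\to\Big\langle\exp\Big(-a\int e^{-\gamma u}dM^0\Big)\Big\rangle.\tag{20}$$

The value $3/4$ at $u=0$ determines $a>0$ uniquely. Hence Eq. (20) holds along the full sequence of $n$.

By monotonicity and the absence of atoms, Eq. (20) extends to piecewise continuous $u$, and to thresholds converging uniformly to such $u$. We can therefore restore the independent intervals longer than $n$ by conditioning on them. This replaces $M^0$ by $M$, up to a common random factor.

For any partition of $(0,1]$ into consecutive intervals $I_1,\ldots,I_p$, the rescaled maxima consequently converge to conditionally independent Gumbel variables, with weights proportional to $M(I_l)$. These variables have no ties. Their record indicators are conditionally independent [21], with probabilities

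$$\frac{M(I_l)}{M(I_1)+\cdots+M(I_l)}.$$

These are the occupation probabilities given by Eq. (14). A block contains a record exactly when its maximum exceeds those of all earlier blocks, so the main result follows. ∎

## 5. Measurable properties

Equation (15) depends only on $t/t_w$, so pure aging holds for every $\kappa$. By Eq. (4), $\Pi$ is stationary in logarithmic time.

Consider first the number $\mathcal N$ of quakes. Taking logarithms in Eq. (4) gives, for every window,

$$\langle\mathcal N\rangle=\alpha\log(1+t/t_w),\qquad \alpha=1+\frac{\gamma^2}2=1+\min(\kappa,1).\tag{21}$$

A single noise source can thus produce any rate between 1 and 2. A measured $\alpha>1$ need not indicate several independent regions.

Secondly, $\operatorname{Var}\mathcal N=\langle\Lambda\rangle+\operatorname{Var}\Lambda$. By Eq. (4), $\log M[0,e^{-\ell}]$ has variance $\gamma^2\ell+O(1)$. Its covariance with $\log M[0,1]$ is $O(\sqrt\ell)$, by the Cauchy–Schwarz inequality. Hence

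$$\lim_{t/t_w\to\infty}\frac{\operatorname{Var}\mathcal N}{\langle\mathcal N\rangle}=1+\frac{\gamma^2}\alpha=3-\frac2\alpha.\tag{22}$$

For $\kappa>0$ this ratio exceeds one, so no choice of $\alpha$ can rescue Eq. (1). For $1/f$ noise the rate and the ratio both equal 2.

Thirdly, let $S(x)$ be the probability of no quake during a time $t=xt_w$. Equation (1) predicts $(1+x)^{-\alpha}$, with mean waiting time $t_w/(\alpha-1)$ for $\alpha>1$. Equation (15) gives instead $S(x)=\langle M[0,1/(1+x)]/M[0,1]\rangle$, and reflection symmetry of $M$ implies $S(x)+S(1/x)=1$.

Now divide a unit of logarithmic time into $p$ equal cells. The number of occupied cells is bounded by the number of quakes and converges to it. By Eq. (21) and dominated convergence, $1-S(x)\sim\alpha x$ as $x\to0$. It follows that

$$S(1)=\tfrac12,\qquad S(x)\sim\frac\alpha x\quad(x\to\infty).\tag{23}$$

Thus $\alpha$ sets the amplitude of the tail, while the exponent stays at one. The limiting waiting time has median $t_w$ and infinite mean.

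These quantities separate noise memory from parallel evolution. For $p$ independent regions the rate is $p\alpha$, the ratio in Eq. (22) is unchanged, and the probability of no quake decays as $(\alpha/x)^p$.

Finally, consider noise generated by thermally activated relaxation modes [4]. Let their barrier density be locally integrable, with $g(E)\sim cE^{\kappa-1}$ for large $E$ and $\kappa>0$. Then

$$V(j)=\int_0^\infty\big[1-\exp(-je^{-E/T})\big]\,g(E)\,dE$$

is concave. The substitution $E=T(\log j+s)$ gives $V(j)\sim c(T\log j)^\kappa/\kappa$ and $j\Delta(j)\sim Tg(T\log j)$. Equation (2) therefore holds with the same $\kappa$ at every temperature. The temperature independence of the quake rate, stressed in Ref. [2], survives. For $\kappa<1$, that rate measures the exponent of the barrier density.

## 6. Summary and Conclusion

For Gaussian noise with a concave variogram obeying Eq. (2), the quakes form a Poisson process in the clock $\log M[0,\tau]$. The clock is ordinary logarithmic time exactly when $\kappa=0$, a class which includes covariances decaying as an arbitrarily small power of $1/\log t$. For $0<\kappa<1$ the statistics vary with $\kappa$. From $1/f$ noise onwards they are frozen, with rate 2.

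Pure aging and the logarithmic growth of the mean hold throughout, so they cannot by themselves establish log-Poisson statistics. Equations (22) and (23) provide tests which do discriminate.

The results are long-time limits, and they concern bursts of records. The number of records within a burst, the speed of convergence and the extension to nonconcave variograms are not addressed here.

## REFERENCES

1. P. Sibani and P. B. Littlewood, *Phys. Rev. Lett.* **71**, 1482 (1993); P. Sibani and J. Dall, *Europhys. Lett.* **64**, 8 (2003).
2. P. Sibani, "Extremal noise events, intermittency and Log-Poisson statistics in non-equilibrium aging of complex systems," arXiv:cond-mat/0503108 (2005).
3. S. Boettcher, D. M. Robe and P. Sibani, arXiv:1803.06580; P. Sibani, S. Boettcher and H. J. Jensen, arXiv:2008.12684.
4. P. Dutta and P. M. Horn, *Rev. Mod. Phys.* **53**, 497 (1981).
5. R. E. Welsch, *Ann. Probab.* **1**, 398 (1973); W. P. McCormick, *Ann. Probab.* **8**, 483 (1980).
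6. B. Basrak, H. Planinić and P. Soulier, *Probab. Theory Relat. Fields* **172**, 869 (2018).
7. C. Godrèche, S. N. Majumdar and G. Schehr, *J. Phys. A* **50**, 333001 (2017); L. Régnier, M. Dolgushev and O. Bénichou, arXiv:2305.09642.
8. D. Carpentier and P. Le Doussal, *Phys. Rev. E* **63**, 026110 (2001); Y. V. Fyodorov and P. Le Doussal, arXiv:1511.04258.
9. T. Madaule, *Ann. Inst. H. Poincaré Probab. Stat.* **51**, 1369 (2015); M. Biskup and O. Louidor, *Commun. Math. Phys.* **345**, 271 (2016); J. Ding, R. Roy and O. Zeitouni, arXiv:1503.04588.
10. A. Bovier and L. Hartung, *ALEA* **12**, 261 (2015); M. Fels and L. Hartung, arXiv:1912.13184 and arXiv:2002.00925.
11. P. Maillard and O. Zeitouni, *Ann. Inst. H. Poincaré Probab. Stat.* **52**, 1144 (2016).
12. J.-P. Kahane, *Ann. Sci. Math. Québec* **9**, 105 (1985); R. Rhodes and V. Vargas, *Probab. Surveys* **11**, 315 (2014).
13. E. Bacry and J. F. Muzy, *Commun. Math. Phys.* **236**, 449 (2003).
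14. B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, *Ann. Probab.* **42**, 1769 (2014).
15. J. Barral, A. Kupiainen, M. Nikula, E. Saksman and C. Webb, *Ann. Probab.* **43**, 2205 (2015).
16. J. Acosta, *Electron. J. Probab.* **19** (2014), arXiv:1311.2000, Theorem 1.1.
17. M. Bramson, J. Ding and O. Zeitouni, *Commun. Pure Appl. Math.* **69**, 62 (2016).
18. V. Chernozhukov, D. Chetverikov and K. Kato, *Probab. Theory Relat. Fields* **162**, 47 (2015).
19. E. Aïdékon and Z. Shi, *Ann. Probab.* **42**, 959 (2014); N. Berestycki, *Electron. Commun. Probab.* **22** (2017).
20. R. Arratia, L. Goldstein and L. Gordon, *Ann. Probab.* **17**, 9 (1989).
21. V. B. Nevzorov, *Records: Mathematical Theory*, American Mathematical Society (2001).
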